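\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[1]{\smallskip\noindent{\sc Step #1.}\ }

\begin{document}
\title[Uniqueness and Non-uniqueness of Transonic Shocks]
{Global Uniqueness and Non-uniqueness of Steady Transonic Shocks in
Multidimensional Compressible Euler Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
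We study transonic shocks produced by a uniform supersonic stream, for
the steady complete Euler system and without smallness assumptions.
(i) In a straight duct of any dimension and any cross-section, the
plane normal shock is the only solution if the gas leaves parallel to
the axis, or if the duct is infinite and far downstream the gas moves
forward and its pressure tends to a constant.
(ii) In a finite duct with constant exit pressure, the normal shock is
unique among three-dimensional axisymmetric flows moving forward, and
among two-dimensional flows with no closed streamline and no inflow at
the exit.
(iii) Closed streamlines must be excluded: when the Mach number behind
the normal shock is small, we construct curved shocks sustained by an
eddy, with constant exit pressure larger than that of the normal shock.
(iv) In two dimensions, the normal shock in an infinite duct and the
strong shock attached to a wedge are unique among flows moving forward,
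with no condition at infinity.

The proofs of uniqueness use two integral identities, one for the flux
of axial momentum and one for the Jacobian of the pressure and the flow
angle. The curved shocks are obtained by placing a Lamb--Chaplygin
dipole on a wall of the duct.
\end{abstract}

\maketitle

\section{Introduction}

R. Courant and K.~O. Friedrichs \cite[p.~372]{CF} asked which boundary
conditions determine a steady flow containing shocks. The first case to
understand is a uniform supersonic stream in a straight duct, where one
expects the plane normal shock and nothing else. B. Fang, L. Liu and
H. Yuan \cite{FLY} confirmed this for the two-dimensional complete Euler
system, when the exit pressure is constant and the horizontal velocity
$u$ is positive behind the shock. Under further conditions far
downstream, they also treated infinite ducts, wedges and Mach
configurations. We ask what remains true in higher dimensions, and which
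of these hypotheses are needed. We prove the following.
\begin{itemize}
\item[(i)] In every dimension and for every cross-section, the normal
shock is unique in an infinite duct if far downstream $u>0$ and the
pressure tends to a constant. It is unique in a finite duct if the
outflow is parallel to the axis (Theorem \ref{t1}).
\item[(ii)] With constant pressure at the exit of a finite duct,
uniqueness holds for three-dimensional axisymmetric flows with $u>0$. In
two dimensions it holds as soon as there is no closed streamline and no
inflow at the exit (Theorem \ref{t2}).
\item[(iii)] If closed streamlines are allowed, uniqueness is false, and
so is the assertion that the upstream state determines the exit pressure
(Theorem \ref{t3}).
\item[(iv)] For the two-dimensional infinite duct and the strong shock
attached to a wedge, the conditions imposed at infinity in \cite{FLY} can
be removed (Theorems \ref{t4} and \ref{t5}).
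\end{itemize}

Most of the literature on transonic shocks concerns small perturbations
of special solutions. We mention G.-Q. Chen and M. Feldman \cite{cf2003}
for potential flow, and \cite{Chen08,ChenYuan08,PR,WY} for the
three-dimensional Euler system in ducts. Perturbed wedges are studied in
\cite{CCF}. B. Fang and Z. Xin \cite{FXin} showed that a slightly curved
nozzle may admit several shock positions for one exit pressure. The
non-uniqueness in (iii) is different, since our walls are straight.

Less is known about uniqueness in the large. For potential flow it was
proved by G.-Q. Chen and H. Yuan \cite{CY} in straight ducts of dimension
two or three, and by L. Liu and H. Yuan \cite{LY} in divergent nozzles.
For the Euler system, the method of \cite{FLY} has been carried over to
slightly perturbed wedges \cite{FXiang} and to slightly expanding nozzles
\cite{FGX}. These works are two-dimensional, assume $u>0$, and rest on
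maximum principles for a planar elliptic system. In three dimensions we
know only of local results, such as \cite{CY13} and those cited above.

Our proof of (i) uses no elliptic equation for the pressure. The normal
shock produces more entropy than any oblique one, so a curved shock
leaves the gas with an excess of total pressure. Conservation of axial
momentum forces this excess to appear as transverse kinetic energy in
every later cross-section. The flux of momentum is the classical ``flow
force'' of the theory of conjugate flows \cite{Ben}. For (ii) and (iv) we
integrate the Jacobian of the pressure and the flow angle, which has a
sign in planar subsonic flow. For incompressible fluids this integral is
the total curvature of C. Gui, C. Xie and H. Xu \cite{GXX1}, who used it
to extend the rigidity theorems of F. Hamel and N. Nadirashvili
\cite{HN}. Its relation to closed streamlines is the subject of
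\cite{GXX2,GWXY}. What we add is the treatment of compressibility, of the
shock and of the axis of symmetry. The idea of following the downstream
state along the shock polar comes from \cite{FLY}. The construction in
(iii) is a Lyapunov--Schmidt reduction around the dipole of Lamb and
Chaplygin \cite{MvH}.

One natural case is not settled here: a finite three-dimensional duct
with constant exit pressure, for flows with $u>0$ and no symmetry. We
also do not consider Mach configurations.

In \S2 we recall the shock polar and state the results. Ducts are treated
in \S3 and wedges in \S4. The curved shocks are constructed in \S5.
Theorems of \cite{FLY} are quoted with the numbering of the arXiv version.

\section{Shock Polar, Special Solutions and Main Results}

\subsection{The Euler System and the Shock Polar}

Let $n\ge2$. We write $(x,y)\in\R\times\R^{n-1}$ for the position,
$\bu=(u,v)\in\R\times\R^{n-1}$ for the velocity, and $q=|\bu|$. The state
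$U=(p,\bu,\rho)$ of a polytropic gas with exponent $\gamma>1$ satisfies
\begin{equation}\label{euler}
\dv(\rho\bu)=0,\qquad \dv(\rho\bu\otimes\bu)+\nabla p=0,\qquad
\frac{q^2}2+\frac{c^2}{\gamma-1}=b_0,
\end{equation}
where $c^2=\gamma p/\rho$. The Mach number is $M=q/c$. We fix a constant
upstream state $U_0=(p_0,(u_0,0),\rho_0)$ with $u_0>0$ and $M_0>1$. It
determines the constant $b_0$ and the mass flux $m=\rho_0u_0$.

On a shock-front $\cS=\{x=f(y)\}$, put $\sigma=\nabla f$ and
$N=(1,-\sigma)$. The Rankine--Hugoniot and entropy conditions are
\begin{equation}\label{rh}
[\rho\bu]\cdot N=0,\qquad [\rho\bu(\bu\cdot N)+pN]=0,\qquad [p]>0.
\end{equation}
If the state ahead of $\cS$ is $U_0$, the state behind it is given by
\begin{equation}\label{polar}
\begin{gathered}
p=p_S(\sigma):=\frac{2\rho_0u_0^2}{(\gamma+1)(1+|\sigma|^2)}
-\frac{\gamma-1}{\gamma+1}\,p_0,\\
u=u_0-\frac{p-p_0}{m},\qquad v=\frac{p-p_0}{m}\,\sigma,\qquad
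\rho=\rho_0\frac{(\gamma+1)p+(\gamma-1)p_0}{(\gamma-1)p+(\gamma+1)p_0}.
\end{gathered}
\end{equation}
We use the following standard facts (see \cite{CF} or
\cite[\S2.1]{FLY}). This state is subsonic exactly when $|\sigma|$ is less
than a number $\sigma_{sonic}$, at which the pressure is $p_{sonic}$. For
$\sigma=0$ it is the state $U^+=(p^+,(u^+,0),\rho^+)$ behind the normal
shock, whose Mach number satisfies
\begin{equation}\label{Mplus}
(M^+)^2=\frac{2+(\gamma-1)M_0^2}{2\gamma M_0^2-(\gamma-1)}.
\end{equation}
In all cases $p\le p^+$ and $u\ge u^+>0$. For $n=2$, the flow angle
$\theta=\arctan(v/u)$ behind the shock is a smooth odd function
$\Theta(\sigma)$. It increases strictly to a maximum $\theta_*$ and then
decreases strictly to $\theta_{sonic}=\Theta(\sigma_{sonic})>0$.

We replace the entropy by the total pressure. Set
\[
\varrho(q)=\rho^+\Big(\frac{2b_0-q^2}{2b_0-(u^+)^2}\Big)^{\frac1{\gamma-1}},
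\qquad P(q)=p^+\Big(\frac{\varrho(q)}{\rho^+}\Big)^\gamma .
\]
By the Bernoulli law, every state can be written as
\begin{equation}\label{lam}
p=\lambda P(q),\qquad \rho=\lambda\varrho(q),\qquad \lambda>0.
\end{equation}
The Mach number depends on $q$ alone, $M<1$ means $q<q_{sonic}$, and
\begin{equation}\label{ders}
P'=-\varrho q,\qquad (\varrho q)'=\varrho(1-M^2).
\end{equation}
The scalar product of the momentum equation with $\bu$ gives
$\bu\cdot\nabla\lambda=0$.

Let $\lambda_S(\sigma)$ be the value of $\lambda$ behind the shock. The
quantity $\lambda^{1-\gamma}$ is proportional to $p/\rho^\gamma$, and
along \eqref{polar}
\[
\frac{d}{dp}\log\frac p{\rho^\gamma}=
\frac{(\gamma^2-1)(p-p_0)^2}
{p\,((\gamma+1)p+(\gamma-1)p_0)((\gamma-1)p+(\gamma+1)p_0)}>0 .
\]
Hence $\lambda_S$ is a smooth function of $|\sigma|^2$ with positive
derivative, $\lambda_S(0)=1$, and
\begin{equation}\label{lamS}
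1+C^{-1}|\sigma|^2\le\lambda_S(\sigma)\le\lambda_{sonic}
:=\frac{p_{sonic}}{P(q_{sonic})}\qquad\text{for }|\sigma|\le\sigma_{sonic},
\end{equation}
with $C=C(U_0,\gamma)$.

\begin{remark}
One could let the Bernoulli quantity be a function $b$ which is only
constant on streamlines. This gives nothing more general in the
uniqueness theorems. The substitution
$(\rho,\bu)\mapsto(\rho b/b_0,\ \bu\sqrt{b_0/b})$ of Munk and Prim
\cite{MP} leads back to \eqref{euler}, and it preserves the pressure, the
Mach number and the streamlines.
\end{remark}

\subsection{The Physical Problems and Main Results}

\subsubsection{Problem A: Transonic Shocks in a Straight Duct}
Let $\Sigma\subset\R^{n-1}$ be a bounded connected Lipschitz domain; for
$n=2$ we take $\Sigma=(0,1)$. The duct is $(-1,L)\times\Sigma$, where
$0<L\le\infty$. We write $\Sigma_t=\{t\}\times\overline\Sigma$, so that
$\Sigma_L$ is the exit when $L<\infty$.

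\begin{definition}\label{def}
A \emph{transonic shock solution} of Problem A consists of a function
$f\in C^1(\overline\Sigma)$ with $-1<f<L$, and a flow $U$ equal to $U_0$
for $x<f(y)$, with the following properties in
$\Omega=\{f(y)<x<L,\ y\in\Sigma\}$. The flow is $C^1$ on
$\overline\Omega$, with $p>0$, $\rho>0$ and $M<1$ there. It satisfies
\eqref{euler} in $\Omega$, \eqref{rh} on $\cS$, and the slip condition
$v\cdot\nu=0$ on the wall, where $\nu$ is the outer normal of $\Sigma$.
\end{definition}

For $n=2$ this is the class studied in \cite{FLY}. The special solutions
are the normal shocks $U_b$, for which $f$ is constant and $U=U^+$ in
$\Omega$. They differ from one another only by translation.

\begin{theorem}\label{t1}
Let $n\ge2$, and let $U$ be a transonic shock solution of Problem A. If
$t$ is finite, $\max f<t\le L$, and $u>0$ on $\Sigma_t$, then
\begin{equation}\label{main}
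\int_\Sigma|\nabla f|^2\,dy+\int_{\Sigma_t}(q-u^+)^2\,dy
\le C\int_{\Sigma_t}|v|^2\,dy ,
\end{equation}
where $C$ depends only on $U_0$ and $\gamma$. Moreover, $U$ is a normal
shock $U_b$ in each of the following cases:
\begin{itemize}
\item[(i)] $L=\infty$, $u>0$ for all large $x$, and
$\osc_{\Sigma_t}p\to0$ as $t\to\infty$;
\item[(ii)] $L<\infty$, and $u>0$, $v=0$ on $\Sigma_L$.
\end{itemize}
\end{theorem}

In particular, if the pressure in an infinite duct tends uniformly to a
constant $p_1$ and $u>0$ far downstream, then $p_1=p^+$. We next prescribe
the pressure at a finite exit. A \emph{closed streamline} is a
nonconstant periodic orbit of $\bu$.

\begin{theorem}\label{t2}
Let $L<\infty$, and let $U$ be a transonic shock solution of Problem A
with $p$ equal to a constant $p_1$ on $\Sigma_L$. Assume one of the
following:
\begin{itemize}
\item[(i)] $n=2$, $u\ge0$ on $\Sigma_L$, and $\Omega$ contains no closed
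streamline;
\item[(ii)] $n=3$, $\Sigma$ is the unit disc, the solution is invariant
under rotations about the axis, and $u>0$ in $\overline\Omega$.
\end{itemize}
Then $p_1=p^+$ and $U$ is a normal shock $U_b$.
\end{theorem}

Case (i) contains \cite[Theorem 2.1]{FLY}, and it allows stagnation points
and local reversal of the flow. Its hypothesis on closed streamlines
cannot be omitted.

\begin{theorem}\label{t3}
Let $n=2$ and $-1<t<L<\infty$. There is $\mu_*=\mu_*(L-t)>0$ with the
following property. If $M^+<\mu_*$, then Problem A has infinitely many
transonic shock solutions such that $f(0)=t$, $f$ is not constant, and
\[
u>0,\qquad p=p_1\qquad\text{on }\Sigma_L
\]
for a constant $p_1>p^+$. The values $p_1$ accumulate at $p^+$. Each of
these flows contains closed streamlines.
\end{theorem}

By \eqref{Mplus}, the condition $M^+<\mu_*$ holds when $\gamma$ is close
to $1$ and $M_0$ is large. Adding a variable on which nothing depends, we
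obtain such examples in three-dimensional rectangular ducts.

In the plane, an infinite duct needs no condition at infinity. The next
result removes the uniform bounds $u>u_*>0$ and $M<M^*<1$ from
\cite[Theorem 2.2]{FLY}.

\begin{theorem}\label{t4}
Let $n=2$ and $L=\infty$. Every transonic shock solution of Problem A
with $u>0$ in $\overline\Omega$ is a normal shock $U_b$.
\end{theorem}

\subsubsection{Problem B: Transonic Shocks Attached to an Infinite Wedge}
Let $n=2$ and $0<\theta_W\le\theta_*$. The wall is the ray
$x=y\cot\theta_W$, $y>0$, with vertex $O$. We consider shock-fronts with
$f\in C^1[0,\infty)$, $f(0)=0$, and $0\le f(y)<y\cot\theta_W$ for $y>0$.
Put $\Omega=\{y>0,\ f(y)<x<y\cot\theta_W\}$. Solutions are understood as
in Definition \ref{def}, with the slip condition $v=u\tan\theta_W$, except
that at $O$ we require only continuity.

The equation $\Theta(\sigma)=\theta_W$ has a smallest positive root
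$\sigma_{strong}$. If $\theta_{sonic}\le\theta_W<\theta_*$, it has exactly
one more root $\sigma_{weak}$ in $[-\sigma_{sonic},\sigma_{sonic}]$, and
otherwise it has no other root there. The corresponding straight shocks
with constant downstream states are $U_s$ and $U_w$, with pressures
$p_{strong}>p_{weak}$. For any solution $\Theta(f'(0))=\theta_W$, so $p(O)$
is one of these two pressures.

\begin{theorem}\label{t5}
Let $U$ be a transonic shock solution of Problem B with $u>0$ in
$\overline\Omega$.
\begin{itemize}
\item[(i)] If $p(O)=p_{strong}$, then $U=U_s$. In particular, $U_s$ is the
only such solution when $\theta_W\le\theta_{sonic}$ or
$\theta_W=\theta_*$.
\item[(ii)] If $p(O)=p_{weak}$, then either $U=U_w$, or $p\to p_{strong}$
along a sequence of points of $\cS$ tending to infinity.
\end{itemize}
\end{theorem}

This contains \cite[Theorems 2.3--2.5]{FLY}, all of which prescribe a
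limit at infinity. We do not decide whether the second alternative in
(ii) occurs.

\section{Uniqueness of Transonic Shocks in Ducts}

\subsection{Plane Shock-fronts}

It suffices to prove that the shock-front is plane.

\begin{lemma}\label{flat}
A transonic shock solution of Problem A with $f\equiv t_0$ is a normal
shock $U_b$.
\end{lemma}

\begin{proof}
By \eqref{polar}, $U=U^+$ on $\cS$. For $y\in\Sigma$ let $X(\tau,y)$ be the
trajectory of $\bu$ issuing from $(t_0,y)$, continued as long as it stays
in $\Omega$. The map $X$ is injective. The vectors $\p_\tau X$ and
$\p_{y_j}X$ solve the variational equation and are independent at
$\tau=0$. So $X$ is a $C^1$ diffeomorphism onto a connected open set
$V\subset\Omega$.

In $V$ we have $\lambda=1$, and hence
$(\bu\cdot\nabla)\bu=\nabla(q^2/2)$ by \eqref{ders}. Therefore
\[
\p_\tau\big(\bu(X)\cdot\p_{y_j}X\big)=\p_{y_j}\big(q^2(X)\big),\qquad
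\bu(X)\cdot\p_{y_j}X=0\quad\text{at }\tau=0 .
\]
It follows that $\bu=\nabla\Phi$ in $V$, where
$\Phi(X(\tau,y))=\int_0^\tau q^2(X(\tau',y))\,d\tau'$.

Extend $\Phi$ by $u^+(x-t_0)$ to $(-\infty,t_0]\times\Sigma$. The extension
is locally $C^{1,1}$ on a connected open set, where it solves
$\dv(\varrho(|\nabla\Phi|)\nabla\Phi)=0$. This equation is analytic, and it
is elliptic because $M<1$. Thus $\Phi$ is analytic \cite[\S6.7]{Mor}, and
so it equals $u^+(x-t_0)$ everywhere. The trajectories are then the lines
$y=\mathrm{const}$, and $V=\Omega$.
\end{proof}

\subsection{Arbitrary Cross-section: Proof of Theorem \ref{t1}}

\step{1} \emph{Conserved fluxes.} The field
\[
\bF=(u-u^+)\rho\bu+(p-p^+)(1,0)
\]
is divergence free and tangent to the wall. It vanishes in the upstream
state, since $m(u_0-u^+)=p^+-p_0$. By \eqref{rh}, $\bF\cdot N=0$ behind the
shock as well. The field $g(\lambda)\rho\bu$ is divergence free in $\Omega$
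for every $g\in C^1$. Writing $F_1$ for the axial component of $\bF$, we
obtain
\begin{equation}\label{flux}
\int_{\Sigma_t}F_1\,dy=0,\qquad
\int_{\Sigma_t}g(\lambda)\rho u\,dy=m\int_\Sigma g(\lambda_S(\nabla f))\,dy .
\end{equation}
Choose $g\ge0$ vanishing exactly on $[1,\lambda_{sonic}]$. Since $u>0$ on
$\Sigma_t$, it follows from \eqref{lamS} that $1\le\lambda\le\lambda_{sonic}$
on $\Sigma_t$. In particular $\rho\le C$ there. The choice
$g=1-1/\lambda$ then gives
\begin{equation}\label{slope}
\int_\Sigma|\nabla f|^2\,dy\le C\int_{\Sigma_t}(\lambda-1)\,dy .
\end{equation}

\step{2} \emph{A pointwise inequality.} Let
$E(q)=P(q)-p^++\varrho(q)q(q-u^+)$. We have $E(u^+)=0$, and
$E'=\varrho(1-M^2)(q-u^+)$ by \eqref{ders}. Hence
$E(q)\ge C^{-1}(q-u^+)^2$ on $[0,q_{sonic}]$. By \eqref{lam},
\begin{equation}\label{F1}
F_1=\lambda E(q)+(\lambda-1)p^+-\rho(q-u)(q+u-u^+).
\end{equation}
Since $q\ge u$, we have $(q-u)(q+u-u^+)\le q^2-u^2=|v|^2$. So
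\eqref{flux} yields
\[
\int_{\Sigma_t}\big(\lambda E(q)+(\lambda-1)p^+\big)\,dy
\le\int_{\Sigma_t}\rho|v|^2\,dy .
\]
With \eqref{slope}, this proves \eqref{main}. Case (ii) now follows from
Lemma \ref{flat}.

\step{3} \emph{The infinite duct.} By \eqref{euler},
\[
\dv\big((v\cdot y)\rho\bu+p\,(0,y)\big)=\rho|v|^2+(n-1)p .
\]
Integrate over $(T,2T)\times\Sigma$ with $T$ large. The terms on $\Sigma_T$
and $\Sigma_{2T}$ are bounded, by Step 1. Since
$\int_{\p\Sigma}y\cdot\nu=(n-1)|\Sigma|$, the two pressure terms cancel up
to the oscillation of $p$. As $\rho\ge\varrho(q_{sonic})$, we get
\[
\frac1T\int_T^{2T}\!\!\int_{\Sigma_t}|v|^2\,dy\,dt
\le\frac{C'}T+\frac{C'}T\int_T^{2T}\osc_{\Sigma_t}p\,dt\longrightarrow0 ,
\]
where $C'$ does not depend on $T$. By \eqref{main}, $\nabla f=0$, and Lemma
\ref{flat} completes the proof. \qed

\subsection{The Jacobian of Pressure and Flow Angle}

Let $n=2$. Where $q>0$, the flow angle $\theta$ is defined locally, and the
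form $d\theta=(u\,dv-v\,du)/q^2$ is defined globally. The subscripts $s$
and $\perp$ will denote derivatives in the directions
$(\cos\theta,\sin\theta)$ and $(-\sin\theta,\cos\theta)$. The Euler system
gives $\rho qq_s+p_s=0$, $\rho q^2\theta_s+p_\perp=0$ and
$(\rho q)_s+\rho q\theta_\perp=0$. Using \eqref{ders} and $\lambda_s=0$, we
find
\begin{equation}\label{nat}
p_\perp=-\rho q^2\theta_s,\qquad \theta_\perp=\frac{1-M^2}{\rho q^2}\,p_s .
\end{equation}
Consequently $dp\wedge d\theta=\cQ\,dx\wedge dy$, where
\begin{equation}\label{Q}
\cQ=\frac{(1-M^2)p_s^2+p_\perp^2}{\rho q^2}
=\rho q^2\Big(\theta_s^2+\frac{\theta_\perp^2}{1-M^2}\Big)\ge0 .
\end{equation}

We shall use Stokes' formula $\int da\wedge db=\oint a\,db$ for Lipschitz
$a$ and $C^1$ functions $b$; it follows by approximation. By
\eqref{polar}, $\sigma$ is $C^1$ along $\cS$. In a duct, $\sigma=0$ at both
ends of $\cS$, because $v=0$ on the walls. Since $p$ and $\theta$ are
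functions of $\sigma$ on $\cS$, it follows that
\begin{equation}\label{loop}
\int_{\cS}p\,d\theta=0 .
\end{equation}

\subsection{Finitely Long Duct: Proof of Theorem \ref{t2}\,(i)}

Let $\psi\in C^2(\overline\Omega)$ be the stream function, with
$\psi_y=\rho u$, $\psi_x=-\rho v$ and $\psi=0$ on the lower wall. Then
$\psi=my$ on $\cS$, $\psi=m$ on the upper wall, and $\psi$ is nondecreasing
on $\Sigma_L$. Let $p_T=\lambda P(0)$ be the total pressure, and define
$T\in C^1[0,m]$ by $p_T=T(\psi)$ on $\cS$.

\step{1} \emph{The streamlines.} Call $\eta\notin\{0,m\}$ regular if it is a
regular value both of $\psi$ and of $\psi|_{\Sigma_L}$. By Sard's theorem
the regular values form an open set of full measure. By the coarea
formula, their level sets cover almost all of $\{q>0\}$.

A regular level set has no closed component. It is therefore empty if
$\eta\notin(0,m)$. If $\eta\in(0,m)$, it is a single arc $\ell_\eta$ from
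$\cS$ to $\Sigma_L$, transversal to both. Since $p_T$ is constant on
streamlines, $\nabla p_T=T'(\psi)\nabla\psi$ almost everywhere in
$\{q>0\}$.

Let $\theta_S(\eta),\theta_L(\eta)\in(-\pi/2,\pi/2)$ be the flow angles at
the two ends of $\ell_\eta$. Apply the theorem of turning tangents to the
boundary of the region below $\ell_\eta$. Its two lower corners are right
angles, and the corner on $\Sigma_L$ contributes $\pi/2+\theta_L$. The arc
of $\cS$ and its upper corner together contribute $\pi/2-\theta_S$. Hence
\begin{equation}\label{turn}
\int_{\ell_\eta}\theta_s\,ds=\theta_L(\eta)-\theta_S(\eta).
\end{equation}

\step{2} \emph{Stokes' formula across stagnation points.} We have
\[
p-p_T=O(q^2),\qquad \nabla(p-p_T)=O(q),\qquad \nabla\theta=O(1/q).
\]
Let $\chi$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$.
Apply Stokes' formula to $\chi(q/\varepsilon)(p-p_T)\,d\theta$. The term
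containing $\chi'$ is bounded by $C|\{\varepsilon<q<2\varepsilon\}|$, which
tends to zero. All other integrands are bounded. Letting
$\varepsilon\to0$, and integrating over $\{q>0\}$ only, we obtain
\begin{equation}\label{stokes}
\int_\Omega\cQ-\int_\Omega dp_T\wedge d\theta
=\oint_{\p\Omega}(p-p_T)\,d\theta .
\end{equation}

\step{3} \emph{Evaluation.} We have
$d\psi\wedge d\theta=-|\nabla\psi|\theta_s\,dx\wedge dy$. By the coarea
formula and \eqref{turn},
\[
-\int_\Omega dp_T\wedge d\theta=\int_0^mT'(\theta_L-\theta_S)\,d\eta .
\]
On the walls $d\theta=0$. The shock is traversed downward. By
\eqref{loop} and an integration by parts, it contributes
$-\int_0^mT'\theta_S\,d\eta$ to the right side of \eqref{stokes}.

On the exit take $\theta\in[-\pi/2,\pi/2]$. The product $(p-p_T)\theta$
tends to zero at the ends of each component of $\Sigma_L\cap\{q>0\}$. As
$p$ is constant on the exit, its contribution is
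$\int\theta\,\p_yp_T\,dy$. Where $u=0$ and $v\ne0$, we have $\p_yp_T=0$,
because $\bu\cdot\nabla p_T=0$. At almost every point with $u>0$, we have
$\p_yp_T=T'(\psi)\psi_y$. So the exit contributes
$\int_0^mT'\theta_L\,d\eta$.

All terms containing $T'$ cancel in \eqref{stokes}, and hence $\cQ=0$. Thus
$\nabla p=0$ where $q>0$. Where $q=0$, the same holds by the momentum
equation. So $p\equiv p^+$, its value at the ends of $\cS$. Then
$\sigma\equiv0$ by \eqref{polar}, and Lemma \ref{flat} applies. \qed

\subsection{Axisymmetric Flows: Proof of Theorem \ref{t2}\,(ii)}

Since $u>0$ in $\overline\Omega$, every streamline comes from $\cS$. The
angular momentum $y_1v_2-y_2v_1$ is constant on streamlines, and it
vanishes on $\cS$ by \eqref{polar}. So there is no swirl. We work in the
meridian domain $\Omega'=\{f(r)<x<L,\ 0<r<1\}$, with $r=|y|$ and
$\sigma=f'(r)$. The flow angle is $C^1$ on $\overline{\Omega'}$ and
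vanishes for $r=0$ and $r=1$. In particular $|\theta|\le Cr$, where $C$ may
now depend on the solution. In place of \eqref{nat} we have
\begin{equation}\label{nat3}
p_\perp=-\rho q^2\theta_s,\qquad
\theta_\perp+\frac{\sin\theta}r=\frac{1-M^2}{\rho q^2}\,p_s .
\end{equation}

\step{1} Define $\cQ$ by the first expression in \eqref{Q}, and put
$z=r\sin\theta$. From \eqref{nat3},
\[
p_sz_\perp-p_\perp z_s=r\cQ\cos\theta-p_\perp\sin^2\theta
\ge r\cQ\cos\theta-C|z| .
\]
Apply Stokes' formula to $G_\varepsilon(z)\,dp$, where
$G_\varepsilon(z)=\min\{\max\{z,0\}/\varepsilon,1\}$. The axis, the wall and
the exit contribute nothing. On $\cS$, the function $z$ has the sign of
$\sigma$. By dominated convergence the integral over $\cS$ tends to
\[
\pm\int_0^1\mathbf 1_{\{\sigma>0\}}\,p_S'(\sigma)\sigma'\,dr=0,
\]
because $\sigma(0)=\sigma(1)=0$. Since also
$|\{0<z<\varepsilon\}|\to0$, we conclude that
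\begin{equation}\label{thin}
\lim_{\varepsilon\to0}\frac1\varepsilon
\int_{\{0<z<\varepsilon\}}r\cQ\cos\theta\,dx\,dr=0 .
\end{equation}

\step{2} Suppose that $\theta>0$ somewhere. Then there is a disc in
$\{\theta>0\}$ whose boundary contains a zero $X$ of $\theta$, lying in
$\Omega'$ or on the open wall. Indeed, either $\{\theta>0\}$ has a boundary
point in $\Omega'$, or $\theta>0$ throughout $\Omega'$.

Eliminating $p$ from \eqref{nat3} gives, for $r>0$, an equation
$\dv(\mathbf A\nabla\theta+\mathbf b\,\theta)=0$ with $C^1$ coefficients
and $\mathbf A$ positive definite. Hence $\theta\in W^{2,2}_{loc}$
\cite[Theorem 8.8]{GT}, and near $X$ it solves a uniformly elliptic
equation in nondivergence form with bounded coefficients. Hopf's boundary
point lemma gives $\nabla\theta(X)\ne0$. (The proof of
\cite[Lemma 3.4]{GT} applies with the maximum principle
\cite[Theorem 9.1]{GT}. Since $\theta(X)=0$, the sign of the zeroth order
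coefficient does not matter.)

So $\cQ(X)>0$ by \eqref{nat3}, and $\nabla z(X)\ne0$. A neighbourhood of
$X$ then contributes a positive amount to \eqref{thin}, a contradiction.
The same argument with $-z$ excludes $\theta<0$. Therefore
$\sigma\equiv0$, and Lemma \ref{flat} applies. \qed

\subsection{Infinitely Long Duct: Proof of Theorem \ref{t4}}

The form $\cQ$ may degenerate at sonic states and at stagnation. The next
lemma shows that these two degeneracies occur at different pressures.

\begin{lemma}\label{gap}
Let $n=2$, $0<M<1$ and $1\le\lambda\le\lambda_{sonic}$. Then
$|\nabla p|^2\le C\cQ$ where $p\ge p^+$, and $|\nabla\theta|^2\le C\cQ$ where
$p\le p^+$, with $C=C(U_0,\gamma)$.
\end{lemma}

\begin{proof}
If $p\ge p^+$, then $P(q)\ge p^+/\lambda_{sonic}>P(q_{sonic})$. So $M$ is
bounded away from $1$, while $\rho q^2\le C$. If $p\le p^+$, then
$P(q)\le p^+$. So $q\ge u^+$, while $\rho\ge\varrho(q_{sonic})$. Now use
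\eqref{Q}.
\end{proof}

\begin{lemma}\label{ode}
Let $e\ge0$ be continuous on $[t_0,\infty)$, with $t_0>0$, and suppose that
$\int_{t_0}^te\le C+C\sqrt{te(t)}$ for all $t$. Then $e$ is integrable, and
$te(t)\to0$ along a sequence $t\to\infty$. The analogous statement holds
on $(0,t_0]$, as $t\to0$.
\end{lemma}

\begin{proof}
If $D(t)=\int_{t_0}^te$ were unbounded, then $D'/D^2\ge1/(4C^2t)$ for large
$t$. This is impossible, since $D'/D^2$ is integrable at infinity. The
sequence exists because $1/t$ is not integrable. For the last statement,
replace $e(t)$ by $t^{-2}e(1/t)$.
\end{proof}

We now prove Theorem \ref{t4}. Since $u>0$, every streamline comes from
$\cS$. Hence $1\le\lambda\le\lambda_{sonic}$ and $|\theta|<\pi/2$.

\step{1} Let $g\in C^1(\R)$ vanish on $(-\infty,p^+]$, with $0<g'\le1$ on
$(p^+,\infty)$. The form $\theta\,dg(p)$ vanishes along the walls and along
$\cS$. For $t>\max f$, Stokes' formula and Lemma \ref{gap} give
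\[
\int_{\Omega\cap\{x<t\}}g'(p)\cQ=-\int_{\Sigma_t}\theta\,g'(p)p_y\,dy
\le C\Big(\int_{\Sigma_t}g'(p)\cQ\,dy\Big)^{1/2}.
\]
By Lemma \ref{ode}, the right side tends to zero along a sequence. So
$g'(p)\cQ=0$, and $g(p)$ is constant. It vanishes on $\cS$, and hence
$p\le p^+$ in $\Omega$.

\step{2} By \eqref{loop} and the second part of Lemma \ref{gap},
\[
\int_{\Omega\cap\{x<t\}}\cQ=\int_{\Sigma_t}p\,\theta_y\,dy
\le C\Big(\int_{\Sigma_t}\cQ\,dy\Big)^{1/2}.
\]
As before $\cQ=0$. So $\theta\equiv0$ and $\sigma\equiv0$, and Lemma
\ref{flat} applies. \qed

\section{Uniqueness of Transonic Shocks Attached to a Wedge}

We prove Theorem \ref{t5}. Let $\Gamma_t=\Omega\cap\{y=t\}$. This segment
joins the shock to the wall, and its length is at most $t\cot\theta_W$.

\step{1} \emph{Every streamline comes from $\cS$.} The field
$\varrho(q)\bu=\rho\bu/\lambda$ is bounded and divergence free. Let $\Psi$ be
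its stream function, vanishing on the wall. On $\cS$,
\[
\Psi=m\int_0^y\frac{dy}{\lambda_S}\ge\frac{my}{\lambda_{sonic}} .
\]
Since $\Psi_y>0$, we have $\Psi>0$ in $\Omega$. Since $\Psi_x$ is bounded
and $f\ge0$, we also have $\Psi\ge my/\lambda_{sonic}-Cx$.

Along a backward trajectory, $x$ decreases and $\Psi$ is a positive
constant. The trajectory thus stays in a compact set which avoids $O$ and
the wall. On that set $u$ has a positive lower bound, so the trajectory
reaches $\cS$. Hence $1\le\lambda\le\lambda_{sonic}$, and Lemma \ref{gap}
applies.

\step{2} \emph{We have $p\le p^+$.} Take $g$ as in \S3.6, and let
$e(t)=\int_{\Gamma_t}g'(p)\cQ\,dx$. The form $(\theta-\theta_W)\,dg(p)$
vanishes along the wall and along $\cS$. By Stokes' formula,
\[
\int_a^be\le C\sqrt{ae(a)}+C\sqrt{be(b)}\qquad\text{for }0<a<b .
\]
Applying Lemma \ref{ode} at both ends, we get $e\equiv0$. Hence $g(p)=0$.

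\step{3} \emph{The integral of $\cQ$.} Now let
\[
e(t)=\int_{\Gamma_t}\cQ\,dx,\qquad I(t)=\int_{\Gamma_t}p\,\theta_x\,dx,\qquad
\mathcal A(\sigma)=\int_0^\sigma p_S\Theta' .
\]
Stokes' formula for $p\,d\theta$ reads
\begin{equation}\label{wedge}
\int_a^be=I(a)-I(b)+\mathcal A(f'(a))-\mathcal A(f'(b)).
\end{equation}
By Lemma \ref{gap} and the slip condition,
\[
|I(t)|+|\Theta(f'(t))-\theta_W|\le C\int_{\Gamma_t}|\theta_x|\,dx
\le C\sqrt{te(t)} .
\]
The function $\mathcal A$ is bounded. So Lemma \ref{ode} provides
$a_j\to0$ and $b_j\to\infty$ along which $te(t)\to0$. After passing to a
subsequence, $f'(b_j)\to\sigma_\infty$ with
$\Theta(\sigma_\infty)=\theta_W$. Put $\sigma_0=f'(0)$. Passing to the limit
in \eqref{wedge} and integrating by parts, we obtain
\[
0\le\int_\Omega\cQ=\int_{\sigma_0}^{\sigma_\infty}
(\Theta(\sigma)-\theta_W)\,p_S'(\sigma)\,d\sigma .
\]
The last integrand is negative between $\sigma_{strong}$ and
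$\sigma_{weak}$. So either $\sigma_\infty=\sigma_0$, or
$\sigma_0=\sigma_{weak}$ and $\sigma_\infty=\sigma_{strong}$. In the first
case $\cQ=0$, so $p$ and $\theta$ are constant. Then $\cS$ is straight, and
the flow is uniform by Step 1. The second case is the exceptional
alternative in (ii). \qed

\section{Curved Shocks Sustained by an Eddy}

We prove Theorem \ref{t3} in a duct of large width $R$, with an eddy of
unit size on the lower wall, and rescale at the end. The position of the
eddy will be chosen so that the forces exerted on it by the shock and by
the exit cancel. Put $d=L-t$. In this section, $C$ denotes constants
depending only on $d$.

\subsection{A Dipole in a Large Rectangle}

Write $z=(\xi,y)=(r\cos\vartheta,r\sin\vartheta)$,
$\langle z\rangle=1+|z|$ and $\eta^-=\max\{-\eta,0\}$. Let $k$ be the first
positive zero of the Bessel function $J_1$. In the half-plane $y>0$, the
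Lamb--Chaplygin dipole is
\[
\psi_D=y+w_D=
\begin{cases}(r-r^{-1})\sin\vartheta,& r\ge1,\\[2pt]
\dfrac{2J_1(kr)}{kJ_0(k)}\sin\vartheta,& r\le1 .\end{cases}
\]
It is negative exactly in the unit half-disc $D$, and
$\Delta\psi_D=k^2\psi_D^-$. Let $G$ denote the Dirichlet Green function of
$-\Delta$ in the half-plane, as well as the associated operator. Then
$w_D=-G(k^2\psi_D^-)$. Comparing the two sides at infinity gives
\begin{equation}\label{moment}
\int yk^2\psi_D^-\,dz=\pi .
\end{equation}
Let $Z_0=\p_\xi\psi_D$, so that $Z_0=k^2G(\mathbf 1_DZ_0)$. Let $Z$ be the
product of $Z_0$ with a fixed nonzero smooth radial function, which is
nonnegative and supported in $\{r<1\}$. Then $\int ZZ_0>0$.

For $\ell\in[d,2d]$ and $a\in[\ell/3,2\ell/3]$, set
\[
\Pi=(-aR,(\ell-a)R)\times(0,R).
\]
We call $y=0$ and $y=R$ the walls. Fix $\alpha=1/2$ and define
\[
\|w\|_{j,s}=\sum_{i\le j}\sup_\Pi\langle z\rangle^{s+i}|D^iw|
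+\sup_{z\in\Pi}\langle z\rangle^{s+j+\alpha}
[D^jw]_{\alpha;\,\Pi\cap B(z,\langle z\rangle/2)} .
\]
Let $X$ be the space of functions with $\|w\|_{2,1}<\infty$ such that $w=0$
on the left side and $w=w_{yy}=0$ on the walls. We call $(h,g)$
\emph{admissible} if $h\in C^\alpha(\overline\Pi)$ vanishes on the walls, and
$g\in C^{2,\alpha}[0,R]$ satisfies $g=g''=0$ at $0$ and $R$. Put
$\|g\|=R\,\|g(R\,\cdot)\|_{C^{2,\alpha}[0,1]}$.

\begin{lemma}\label{dipole}
There are $\delta_0,C_0>0$, depending only on $d$, with the following
property. If $(h,g)$ is admissible and
$\delta:=\|h\|_{0,4}+\|g\|+R^{-1}\le\delta_0$, then the problem
\begin{equation}\label{semi}
\Delta w=k^2(y+w)^-+h+\kappa Z\ \text{ in }\Pi,\qquad
w=g\ \text{ on the right side},
\end{equation}
has a solution $(w,\kappa)\in X\times\R$ such that
\begin{gather}
\|w\|_{2,1}\le C_0,\qquad \|w-w_D\|_{C^1(\overline\Pi)}\le C\sqrt\delta,
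\label{near}\\
\Big|R^3\!\int_{\rm right}w_\xi^2\,dy-\mathcal N(a)\Big|
+\Big|R^3\!\int_{\rm left}w_\xi^2\,dy-\mathcal N(\ell-a)\Big|\le C\delta,
\label{far}
\end{gather}
where
\[
\mathcal N(a)=2\pi^4\sum_{j\ge1}j^2\,\frac{\sinh^2(j\pi a)}{\sinh^2(j\pi\ell)} .
\]
For fixed $R$, the pair $(w,\kappa)$ depends continuously on $(a,h,g)$, when
all functions are measured in the uniform norm.
\end{lemma}

\begin{proof}
\step{1} \emph{The linear problem.} Let $w_1$ solve $\Delta w_1=h$, with
$w_1=g$ on the right side and $w_1=0$ on the rest of $\p\Pi$. The Green
function of $\Pi$ satisfies
\[
0\le G_\Pi\le G=\frac1{4\pi}\log\Big(1+\frac{4yy'}{|z-z'|^2}\Big).
\]
Splitting the integral at $|z-z'|=\langle z\rangle/2$ shows that
$G(\langle\cdot\rangle^{-4})\le C\langle z\rangle^{-1}$. With the maximum
principle, this bounds $\langle z\rangle|w_1|$. Odd reflection in the walls
preserves the H\"older classes of admissible data and removes the corners.
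Scaled Schauder estimates then give
\begin{equation}\label{lin}
w_1\in X,\qquad \|w_1\|_{2,1}\le C(\|h\|_{0,4}+\|g\|).
\end{equation}

\step{2} \emph{Nondegeneracy.} Let $B$ be the closed half-disc of radius
$3$. We claim that
\[
\mathcal L(\phi,\kappa)=\phi-k^2G(\mathbf 1_D\phi)+\kappa GZ
\]
is an isomorphism from $\{\phi\in C(B):\int\phi Z=0\}\times\R$ onto $C(B)$.
Its Fredholm index is zero, so it suffices to prove injectivity. Suppose
$\mathcal L(\phi,\kappa)=0$. Multiply by $k^2\mathbf 1_DZ_0$ and integrate.
The symmetry of $G$ gives $\kappa\int ZZ_0=0$, so $\kappa=0$.

Then $\phi$ extends to a decaying $C^1$ solution of
$\Delta\phi+k^2\mathbf 1_D\phi=0$ in the half-plane, vanishing on $y=0$. Its
coefficient of $\sin j\vartheta$ is a multiple of $J_j(kr)$ for $r<1$, and
of $r^{-j}$ for $r>1$. A nonzero coefficient requires
\[
0=kJ_j'(k)+jJ_j(k)=kJ_{j-1}(k).
\]
Now $J_0(k)\ne0$, and the first positive zero of $J_i$ exceeds $k$ for
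$i\ge2$. So $j=2$, and $\phi$ is a multiple of $Z_0$. Since
$\int\phi Z=0$, we get $\phi=0$.

\step{3} \emph{Contraction.} Let $\chi$ be a smooth cutoff, equal to $1$ for
$r\le2$ and to $0$ for $r\ge3$. For $\phi\in C(B)$ put
\[
H=\chi k^2(\psi_D+\phi)^-+\kappa Z,\qquad w=w_1-G_\Pi H .
\]
The condition that $w=w_D+\phi$ on $B$ reads
\[
\mathcal L(\phi,\kappa)
=-k^2G\big[\chi\big((\psi_D+\phi)^--\psi_D^-+\mathbf 1_D\phi\big)\big]
+w_1+(G-G_\Pi)H .
\]
Consider the first term on the right, on the ball
$\|\phi\|_\infty\le\varepsilon$. The bracket is supported in
$B\cap\{|\psi_D|\le\varepsilon\}$, whose measure tends to zero with
$\varepsilon$, and $G$ is bounded from $L^2(B)$ to $C(B)$. So the Lipschitz
constant of this term tends to zero. By the maximum principle,
$0\le G-G_\Pi\le C/R$ on $\Pi\times B$. The contraction principle now gives
a unique small solution with $\int\phi Z=0$. It depends continuously on
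the data, and $\|\phi\|_\infty+|\kappa|\le C\delta$.

It follows that $|w-w_D|\le C\delta$ in $\Pi$. Since $H$ is bounded, $w$ is
Lipschitz on $B$, and hence so is $H$. Also $H=0$ on the walls. So
\eqref{lin} gives $w\in X$ and $\|w\|_{2,1}\le C_0$, and interpolation
completes the proof of \eqref{near}. For $r\ge2$ we have
$\psi_D\ge3y/4$, so that $y+w\ge y/2$ if $\delta_0$ is small. The cutoff
$\chi$ can therefore be omitted, and \eqref{semi} holds.

\step{4} \emph{The far field.} Let $\mathcal P$ be the Poisson kernel of
$\Pi/R$ with pole at the origin. For $z$ on a vertical side and $z'\in B$,
scaling and Taylor's formula give
\[
\big|\p_\xi G_\Pi(z,z')-y'R^{-2}\mathcal P_\xi(z/R)\big|\le CR^{-3}.
\]
By \eqref{moment}, $|\int yH-\pi|\le C\delta$. With \eqref{lin}, we get
$|R^2w_\xi+\pi\mathcal P_\xi(z/R)|\le C\delta$ on both vertical sides. By
separation of variables,
\[
\mathcal P_\xi(\ell-a,y)=-\sum_{j\ge1}2j\pi\,
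\frac{\sinh(j\pi a)}{\sinh(j\pi\ell)}\sin(j\pi y).
\]
The formula on the left side has the opposite sign, with $\ell-a$ in place
of $a$. Parseval's identity gives \eqref{far}.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

We choose units in which $\rho^+=u^+=1$. Put $\mu=M^+$,
$\beta=\sqrt{1-\mu^2}$ and $\ell=d/\beta$. Then $m=1$ and
$p^+=1/(\gamma\mu^2)$. We assume $\mu\le1/2$, which forces $\gamma<2$ by
\eqref{Mplus}. We shall first take $\mu$ small in terms of $d$, and then $R$
large in terms of $d$, $\gamma$ and $M_0$. The letter $K$ and the symbol
$O(\cdot)$ involve constants which may depend on $d,\gamma,M_0$, but not on
$R$.

\step{1} \emph{The stream function equation.} Given $\psi(x,y)$ and a
function $\Lambda(\eta)$, define a flow by \eqref{lam} and
\[
\rho\bu=(\psi_y,-\psi_x),\qquad \lambda=1+\Lambda(\psi)/p^+ ,
\]
where $q$ is the subsonic root of $\lambda\varrho(q)q=|\nabla\psi|$. The
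conservation of mass and the Bernoulli law then hold. The vorticity is
$v_x-u_y=-\dv(\nabla\psi/\rho)$, and \eqref{ders} gives
\begin{equation}\label{resid}
\rho(\bu\cdot\nabla)\bu+\nabla p=-\frac{\cE[\psi]}\lambda\,\nabla\psi,\qquad
\cE[\psi]:=\lambda\Big(\dv\frac{\nabla\psi}\rho-\frac{P(q)}{p^+}\Lambda'(\psi)\Big).
\end{equation}
Put $\mathbf j=\nabla\psi/\lambda$, and let $A$ be the Jacobian matrix of
the map $\mathbf j\mapsto\mathbf j/\varrho$. Then
\[
\cE[\psi]=A:D^2\psi-b\,\Lambda'(\psi),\qquad
b=\lambda(P+A\mathbf j\cdot\mathbf j)/p^+ .
\]
Here
$\varrho=\big(1+\frac{\gamma-1}2\mu^2(1-q^2)\big)^{1/(\gamma-1)}$. On any fixed
bounded set of values of $(\nabla\psi,\Lambda)$, and for small $\mu$, the
state is therefore defined and subsonic. On such a set $A-I$, $b-1$ and
their first two derivatives are bounded by a constant times $\mu^2$,
uniformly in $\gamma\in(1,2)$. The matrix $A$ is diagonal when $\psi_x=0$.
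At $\nabla\psi=(0,1)$, $\Lambda=0$ it equals
$A_0=\operatorname{diag}(1,\beta^{-2})$.

\step{2} \emph{The iteration.} We identify the spaces $X$ for different $a$
with the one for $a=\ell/2$. To do so we use diffeomorphisms of the variable
$\xi/R$ which are smooth in $a$ and equal to the identity near $0$. The
norms are then uniformly equivalent. Let $\mathcal K$ be a closed ball of
this common space, of radius depending only on $d$, which contains all the
balls $\|w\|_{2,1}\le C_0$.

Given $\tilde w\in\mathcal K$ and $a\in[\ell/3,2\ell/3]$, put
$\tilde\psi=y+\tilde w$. We define a shock-front, a function $\Lambda$, and
data $(h,g)$. We write $O_j(R^{-s})$ for a function of $y$ whose
$C^{j,\alpha}$ norm in the variable $y/R$ is at most $KR^{-s}$.

\emph{The shock-front.} By \eqref{polar}, the value of $\rho v$ behind a shock
of slope $\sigma$ is a smooth odd function $V(\sigma)$, with $V'(0)>0$. Set
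\[
\sigma(y)=V^{-1}\big(-\tilde w_\xi(-aR,y)/\beta\big),\qquad
\hat f(y)=\int_0^y\sigma,\qquad
\Lambda_S(y)=p^+\big(\lambda_S(\sigma(y))-1\big).
\]
Then $\sigma=O_1(R^{-2})$, $\hat f=O_2(R^{-1})$ and $\Lambda_S=O_1(R^{-4})$.
Both $\sigma$ and $\Lambda_S'$ vanish at $0$ and $R$. Extend $\Lambda_S$ to an
even, $2R$-periodic $C^{1,\alpha}$ function, and put
\[
\Lambda(\eta)=\Lambda_S(\eta)-\tfrac12k^2(\eta^-)^2 .
\]
The physical abscissa is
\[
x=\beta\xi+\hat f(y)\,\zeta(\xi/R),
\]
where $\zeta$ is smooth, equal to $1$ on $(-\infty,-d/4]$ and to $0$ on
$[-d/8,\infty)$. This maps $\Pi$ onto the region $\Omega$ between the
shock-front $x=-\beta aR+\hat f(y)$ and the exit $x=\beta(\ell-a)R$.

\emph{The exit.} Let $\mathfrak m(p,\lambda)$ be the value of $\rho q$ for given
$p$ and $\lambda$. It is smooth near $(p^+,1)$, where $\mathfrak m=1$ and
$\p_p\mathfrak m=-\beta^2\ne0$. On the right side of $\Pi$, define $g$ by
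$g(0)=0$ and
\[
1+g'=\Big(\mathfrak m\big(p_1,1+\Lambda_S(\tilde\psi)/p^+\big)^2
-\beta^{-2}\tilde w_\xi^2\Big)^{1/2}.
\]
The condition $g(R)=0$ determines a unique constant $p_1$ near $p^+$, and
$p_1=p^++O(R^{-4})$. Hence $g'=O_1(R^{-4})$ and $\|g\|\le KR^{-2}$. Also
$g''=0$ at $0$ and $R$, since $\tilde w_\xi$ and $\Lambda_S'(\tilde\psi)$ vanish
there.

\emph{The interior.} Let
$h=\Delta\tilde w-k^2\tilde\psi^--\beta^2\cE[\tilde\psi]$. Here $\Delta$ acts in
$(\xi,y)$, while $\cE$ is computed in $(x,y)$. Thus
\begin{align*}
h={}&\big(\Delta\tilde w-\beta^2A_0:D^2\tilde\psi\big)
-\beta^2(A-A_0):D^2\tilde\psi\\
&+(\beta^2b-1)k^2\tilde\psi^-+\beta^2b\,\Lambda_S'(\tilde\psi).
\end{align*}
The first term comes only from $\hat f\zeta$. It is supported where $|z|$ is
comparable to $R$, and it is $O(R^{-5})$. The last term is also
$O(R^{-5})$. The function $\tilde\psi^-$ is Lipschitz, and it is supported
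in $\{|z|\le C\}$ by the bounds on $\tilde w$ and $\nabla\tilde w$. So the third
term is bounded by $C\mu^2$ and has the same support. The second term is
bounded by
$C\mu^2\langle z\rangle^{-5}+KR^{-4}\langle z\rangle^{-3}$. The H\"older
seminorms obey the corresponding scaled bounds. Therefore
\[
\|h\|_{0,4}\le C\mu^2+K/R .
\]
On the walls, $\tilde\psi_x$, $\tilde\psi_{xx}$, $\tilde\psi_{yy}$,
$\Delta\tilde w$, $\tilde\psi^-$ and $\Lambda'(\tilde\psi)$ all vanish, and $A$ is
diagonal. So $h=0$ there, and $(h,g)$ is admissible.

\step{3} \emph{A fixed point.} We have $\delta\le C\mu^2+K/R$, which is as
small as we wish for small $\mu$ and then large $R$. Let $(w,\kappa)$ be given
by Lemma \ref{dipole}, and let $a'$ be the point of $[\ell/3,2\ell/3]$ nearest
to $a-\kappa$. The set $\mathcal K\times[\ell/3,2\ell/3]$ is convex and compact
in $C^2\times\R$. The map $(\tilde w,a)\mapsto(w,a')$ sends this set into
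itself. It is continuous, since $(h,g)$ varies continuously in the uniform
norm and uniform convergence in $\mathcal K$ implies convergence in $C^2$.
Schauder's theorem gives a fixed point $(w,a)$.

For $\psi=y+w$, equation \eqref{semi} becomes
\begin{equation}\label{red}
\beta^2\cE[\psi]=\kappa Z .
\end{equation}
The flow defined in Step 1 is subsonic and of class
$C^{1,\alpha}(\overline\Omega)$, and $v=0$ on the walls. On the exit
$\psi_y=1+g'>0$ and $|\nabla\psi|=\mathfrak m(p_1,\lambda)$. So $u>0$ and $p=p_1$
there. On the shock-front $\psi=y$, and hence
\[
\rho u-\sigma\rho v=1,\qquad \rho v=V(\sigma),\qquad \lambda=\lambda_S(\sigma).
\]
The state \eqref{polar} satisfies the same three relations. A subsonic state
is determined by $\rho\bu$ and $\lambda$, so the two states coincide, and
\eqref{rh} holds.

\step{4} \emph{The multiplier $\kappa$ vanishes.} Consider the field $\bF$ of
\S3.2. It has no flux through the shock-front or the walls. By
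\eqref{resid}, $\dv\bF=-\cE[\psi]\psi_x/\lambda$. Thus \eqref{red} gives
\begin{equation}\label{force}
\int_{\rm exit}F_1\,dy=-\frac\kappa{\beta^2}\int\frac{Zw_\xi}\lambda\,dz .
\end{equation}
The last integral is close to $\int ZZ_0$ by \eqref{near}, and so it is
positive.

On the shock-front and on the exit, $v=O(R^{-2})$, while $u-1$, $q-1$ and
$\rho-1$ are $O(R^{-4})$. On both, \eqref{F1} therefore gives
\[
F_1=\Lambda_S(\psi)-\tfrac12v^2+O(R^{-8}).
\]
On the shock-front, $\bF\cdot N=0$ means $F_1=\sigma\rho v(u-1)=O(R^{-8})$.
Hence $\Lambda_S(y)=v^2/2+O(R^{-8})$ there. On the exit
$\psi=y+O(R^{-3})$. Consequently
\[
\int_{\rm exit}F_1\,dy=\frac12\int_{\rm shock}v^2\,dy
-\frac12\int_{\rm exit}v^2\,dy+O(R^{-7}).
\]
Since $v=-w_\xi/(\beta\rho)$ on these two curves, \eqref{far} yields
\[
\Big|2\beta^2R^3\int_{\rm exit}F_1\,dy-\mathcal N(\ell-a)+\mathcal N(a)\Big|
\le C\delta+KR^{-4}.
\]
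Now $\mathcal N(2\ell/3)-\mathcal N(\ell/3)\ge1/C$. For small $\mu$ and large
$R$, \eqref{force} thus shows that $\kappa<0$ if $a=\ell/3$, and that
$\kappa>0$ if $a=2\ell/3$. Either case would contradict $a'=a$. So $a$ is an
interior point, and $a'=a$ gives $\kappa=0$. By \eqref{resid}, the flow solves
the Euler system.

\step{5} \emph{Conclusion.} By \eqref{far}, $\sigma$ is not identically zero,
so the shock-front is curved. By \eqref{near}, $\psi$ takes negative values,
whereas $\psi\ge0$ on $\p\Omega$. The regular negative level sets of $\psi$
consist of closed streamlines.

To find $p_1$, denote averages over the exit by a bar. The identities
$\overline{\rho u}=1$ and $\overline{F_1}=0$ give
\[
\bar\rho-1=1-\bar u+O(R^{-8})=p_1-p^++O(R^{-8}).
\]
The average of the Bernoulli law is
\[
\bar u-1+\frac{\overline{v^2}}2
+\frac{\gamma(p_1-p^+)-\mu^{-2}(\bar\rho-1)}{\gamma-1}=O(R^{-8}).
\]
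Combining these relations, we find
\[
p_1-p^+=\frac{(\gamma-1)\mu^2}{2(1-\mu^2)}\,\overline{v^2}+O(R^{-8}).
\]
By \eqref{far}, $\overline{v^2}$ is comparable to $R^{-4}$. So $p_1>p^+$ for
large $R$, and $p_1\to p^+$ as $R\to\infty$.

Finally, divide all lengths by $R$. The duct then has width $1$, and the
foot of the shock-front lies at distance $\beta\ell=d$ from the exit. The
front is within $O(R^{-2})$ of a vertical segment. After a translation in
$x$, every large $R$ gives a solution with the properties stated in Theorem
\ref{t3}. \qed

\begin{thebibliography}{99}

\bibitem{Ben} Benjamin, T.~B. A unified theory of conjugate flows.
\emph{Philos. Trans. Roy. Soc. London Ser. A} \textbf{269} (1971), 587--643.

\bibitem{CCF} Chen, G.-Q.; Chen, J.; Feldman, M. Stability and asymptotic
behavior of transonic flows past wedges for the full Euler equations.
\emph{Interfaces Free Bound.} \textbf{19} (2017), 591--626.

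\bibitem{cf2003} Chen, G.-Q.; Feldman, M. Multidimensional transonic shocks
and free boundary problems for nonlinear equations of mixed type.
\emph{J. Amer. Math. Soc.} \textbf{16} (2003), 461--494.

\bibitem{CY} Chen, G.-Q.; Yuan, H. Uniqueness of transonic shock solutions
in a duct for steady potential flow. \emph{J. Differential Equations}
\textbf{247} (2009), 564--573.

\bibitem{CY13} Chen, G.-Q.; Yuan, H. Local uniqueness of steady spherical
transonic shock-fronts for the three-dimensional full Euler equations.
arXiv:1112.1750.

\bibitem{Chen08} Chen, S. Transonic shocks in 3-D compressible flow passing
a duct with a general section for Euler systems.
\emph{Trans. Amer. Math. Soc.} \textbf{360} (2008), 5265--5289.

\bibitem{ChenYuan08} Chen, S.; Yuan, H. Transonic shocks in compressible
flow passing a duct for three-dimensional Euler systems.
\emph{Arch. Ration. Mech. Anal.} \textbf{187} (2008), 523--556.

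\bibitem{CF} Courant, R.; Friedrichs, K.~O. \emph{Supersonic Flow and Shock
Waves.} Interscience, New York, 1948.

\bibitem{FGX} Fang, B.; Gao, X.; Xiang, W. Uniqueness of transonic shock
solutions for two-dimensional steady compressible Euler flows in an
expanding nozzle. arXiv:2502.06199.

\bibitem{FLY} Fang, B.; Liu, L.; Yuan, H. Global uniqueness of steady
transonic shocks in two-dimensional compressible Euler flows.
arXiv:1004.2002.

\bibitem{FXiang} Fang, B.; Xiang, W. The uniqueness of transonic shocks in
supersonic flow past a 2-D wedge. \emph{J. Math. Anal. Appl.} \textbf{437}
(2016), 194--213.

\bibitem{FXin} Fang, B.; Xin, Z. On admissible locations of transonic shock
fronts for steady Euler flows in an almost flat finite nozzle with
prescribed receiver pressure. arXiv:1908.02463.

\bibitem{GT} Gilbarg, D.; Trudinger, N.~S. \emph{Elliptic Partial
Differential Equations of Second Order.} Springer, Berlin, 2001.

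\bibitem{GWXY} Gui, C.; Wang, X.; Xu, H.; Yang, W. A necessary and
sufficient condition for steady Euler flows to be shear flows in an
infinite strip. arXiv:2611.29514.

\bibitem{GXX1} Gui, C.; Xie, C.; Xu, H. On a classification of steady
solutions to two-dimensional Euler equations. arXiv:2405.15327.

\bibitem{GXX2} Gui, C.; Xie, C.; Xu, H. A selection principle for 2D steady
Euler flows via the vanishing viscosity limit. arXiv:2601.08647.

\bibitem{HN} Hamel, F.; Nadirashvili, N. Shear flows of an ideal fluid and
elliptic equations in unbounded domains. \emph{Comm. Pure Appl. Math.}
\textbf{70} (2017), 590--608.

\bibitem{LY} Liu, L.; Yuan, H. Global uniqueness of transonic shocks in
divergent nozzles for steady potential flows. arXiv:0903.5111.

\bibitem{MvH} Meleshko, V.~V.; van Heijst, G.~J.~F. On Chaplygin's
investigations of two-dimensional vortex structures in an inviscid fluid.
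\emph{J. Fluid Mech.} \textbf{272} (1994), 157--182.

\bibitem{Mor} Morrey, C.~B. \emph{Multiple Integrals in the Calculus of
Variations.} Springer, New York, 1966.

\bibitem{MP} Munk, M.; Prim, R. On the multiplicity of steady gas flows
having the same streamline pattern. \emph{Proc. Nat. Acad. Sci. U.S.A.}
\textbf{33} (1947), 137--141.

\bibitem{PR} Park, H.; Ryu, H. Transonic shocks for 3-D axisymmetric
compressible inviscid flows in cylinders. arXiv:1910.10607.

\bibitem{WY} Weng, S.; Yang, W. Stability of steady transonic shocks with
constant states in 3D rectangular nozzles under small external forces.
arXiv:2610.07586.

\end{thebibliography}
\end{document}
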